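\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\F}{\m{F}}
\newcommand{\mv}{\models_{\V}}
\newcommand{\eq}{\approx}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\ta}{\overline{a}}
\newcommand{\tb}{\overline{b}}
\newcommand{\tc}{\overline{c}}
\newcommand{\tp}{\overline{p}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\KCon}{KCon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
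\newtheorem*{outline}{Outline of the paper}

\begin{document}

\begin{frontmatter}
\title{Uniform Interpolation and Existentially Closed Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of the theorems of van Gool, Metcalfe, and Tsinakis
relating uniform interpolation in a variety to adjoints between semilattices of
compact congruences and to model completions. The model completion is obtained
by axiomatizing the existentially closed algebras directly. The argument uses
neither right uniform interpolation nor the congruence extension property, and
both are shown to follow from the remaining hypotheses.
\end{abstract}
\end{frontmatter}


\section{Introduction}

Pitts~\cite{Pit92} proved that every formula $\alpha$ of intuitionistic
propositional logic has, among the formulas that omit a given variable $p$, a
strongest consequence $\exists_p\alpha$ and a weakest antecedent
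$\forall_p\alpha$: its \emph{right} and \emph{left uniform interpolants}.
Ghilardi and Zawadowski~\cite{GZ97,GZ02} deduced that the theory of Heyting
algebras has a model completion, and found categorical conditions under which
the deduction goes through for other varieties.

Van Gool, Metcalfe, and Tsinakis~\cite{vGMT17} developed these ideas for
equational consequence in an arbitrary variety $\V$. They characterized right
and left uniform interpolation by means of adjoints between semilattices of
compact congruences~\cite[Thms.~3.2 and~4.10]{vGMT17}. They then showed that the
theory of $\V$ has a model completion if $\V$ has amalgamation, both uniform
interpolation properties, and dually Brouwerian semilattices of compact
congruences on its finitely presented members~\cite[Thm.~5.2]{vGMT17}. The aim
of the present paper is to prove these three theorems more simply. The main gain
is in the third, which we obtain with one hypothesis fewer.

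The task in that theorem is to describe when a finite system of equations and
negated equations over an algebra has a solution in some extension. The proofs
in~\cite{GZ97,GZ02,vGMT17} look for a \emph{quantifier-free} description. So do
Metcalfe and Reggio~\cite{MR23}, who extend a criterion of
Wheeler~\cite{Whe76} to universal classes and specialize it to varieties with
equationally definable principal congruences and the compact intersection
property. (See~\cite{vG25} for a survey.) The equations of the system are then
handled by a right uniform interpolant, or by the closely related property of
coherence~\cite{KM19}. To show that such an interpolant guarantees a solution,
one has to extend a congruence from a subalgebra. This is the delicate point,
and in~\cite{vGMT17} it is passed over (see Remark~\ref{rem:gap}).

However, by a criterion of Eklof and Sabbagh~\cite{ES71}, \emph{any} first-order
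description will do. We may therefore just say that adjoining a solution
identifies no two distinct elements $u,v$. A left uniform interpolant expresses
this, at the price of two universal quantifiers, and the difficulty disappears.
The formula used is an equational analogue of Prawitz's
definition~\cite{Pra65} of $\exists p\,\alpha$ as
$\forall q\,(\forall p\,(\alpha\to q)\to q)$. We know of no earlier use of it
for the present purpose. The treatment of negated equations and the final
amalgamation step follow~\cite{GZ97,vGMT17}.

For the two characterization theorems the simplification is more modest. We
write down the graph of a homomorphism as a finite set of equations and read off
both adjoints from it. This replaces the results on changes of generators,
intervals in congruence lattices, and factorizations of liftings used
in~\cite{vGMT17}. The device is standard. It is a Tietze transformation, used by
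Kowalski and Metcalfe in the proof of~\cite[Thm.~2.3]{KM19}, and it underlies
Lawvere's description of quantification along a map~\cite{Law70}.

\begin{outline}
Section~\ref{sec:prelim} contains two elementary lemmas on presentations.
Sections~\ref{sec:right} and~\ref{sec:left} prove the characterizations of right
and left uniform interpolation (Theorems~\ref{thm:right} and~\ref{thm:left}).
Section~\ref{sec:mc} proves the model completion theorem
(Theorem~\ref{thm:mc}) and ends with a comparison with~\cite{vGMT17}. Of the
earlier results, the proof of Theorem~\ref{thm:mc} needs only
Lemmas~\ref{lem:cons} and~\ref{lem:L}. No result of~\cite{vGMT17} is assumed.
\end{outline}


\section{Presentations and consequence}\label{sec:prelim}

We fix a variety $\V$ whose signature, as in~\cite{vGMT17}, contains a constant.
All algebras below, and in particular all extensions, belong to $\V$.

\subsection{Presentations of algebras}

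The symbols $\x,\y,\z$ stand for pairwise disjoint finite sets of variables,
possibly empty, and $\Si(\x)$ for a set of equations with variables in $\x$. We
write $\Si\mv\De$ if every assignment into a member of $\V$ that satisfies $\Si$
also satisfies $\De$. By compactness, this relation is \emph{finitary}: if $\De$
is finite and $\Si\mv\De$, then $\Si'\mv\De$ for some finite $\Si'\subseteq\Si$.

The variety admits \emph{deductive interpolation} if, whenever $\Si(\x,\y)$ is
finite and $\Si\mv\ep(\y,\z)$, there is a finite $\Pi(\y)$ with $\Si\mv\Pi$ and
$\Pi\mv\ep$. Taking unions, the same then holds with a finite set of equations
in place of $\ep$.

Say that $\Ga(\x)$ \emph{presents} $\m A$ on a tuple $\ta\in A^{\x}$ if $\ta$
generates $\m A$ and, for every equation $\ep(\x)$,
\[
\m A\models\ep(\ta)\iff\Ga\mv\ep .
\]
Every $\Ga(\x)$ presents a member of $\V$, namely the quotient of the term
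algebra over $\x$ by the consequences of $\Ga$. The empty set presents the free
algebra $\F(\x)$, and the \emph{finitely presented} algebras are those presented
by finite sets. If $\ta$ generates $\m A$ and a tuple $\tc$ in $\m C$ satisfies
all equations true of $\ta$, then $\ta\mapsto\tc$ extends to a homomorphism
$\m A\to\m C$. This is an embedding if the two tuples satisfy the same
equations.

Given a generating tuple $\ta$ of $\m A$, let $[\Si]_{\m A}$ be the congruence
generated by the pairs $(\alpha(\ta),\beta(\ta))$ with $\alpha\eq\beta$ in
$\Si(\x)$. The compact (finitely generated) congruences are exactly the
$[\Si]_{\m A}$ with $\Si$ finite. They form a join-semilattice $\KCon\m A$, in
which $[\Si]_{\m A}\lor[\De]_{\m A}=[\Si\cup\De]_{\m A}$. The following lemma is
well known (cf.~\cite[Lem.~2]{MMT14}).

\begin{lemma}\label{lem:cons}
If $\Ga(\x)$ presents $\m A$ on $\ta$, then for all $\Si(\x)$ and $\De(\x)$,
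\[
[\De]_{\m A}\subseteq[\Si]_{\m A}\iff\Ga,\Si\mv\De .
\]
\end{lemma}

\begin{proof}
Suppose that $[\De]_{\m A}\subseteq[\Si]_{\m A}$ and that $\tc$ satisfies
$\Ga\cup\Si$ in $\m C$. Then $\ta\mapsto\tc$ extends to a homomorphism whose
kernel contains $[\Si]_{\m A}$, and so $\tc$ satisfies $\De$. Conversely, if
$\Ga,\Si\mv\De$, then the image of $\ta$ in $\m A/[\Si]_{\m A}$ satisfies
$\Ga\cup\Si$, and hence $\De$.
\end{proof}

\subsection{Presentations of homomorphisms}

The \emph{compact lifting} of a homomorphism $f\colon\m A\to\m B$ is the map
$f^*\colon\KCon\m A\to\KCon\m B$ that sends $\psi$ to the congruence generated
by the image of $\psi$. It has a \emph{right adjoint} if for each
$\theta\in\KCon\m B$ there is a $\rho\in\KCon\m A$ such that
$f^*\psi\subseteq\theta\Leftrightarrow\psi\subseteq\rho$ for all
$\psi\in\KCon\m A$. It has a \emph{left adjoint} if the same holds with both
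inclusions reversed.

Say that a pair of finite sets $(\La(\y),\Ga(\x,\y))$ \emph{presents} $f$ if
$\La$ presents $\m A$ on some $\ta$ and $\Ga$ presents $\m B$ on a tuple of the
form $(\tb,f(\ta))$. For any finite $\Ga(\x,\y)$, the pair $(\emptyset,\Ga)$
presents the natural map from $\F(\y)$ to the algebra presented by $\Ga$.

\begin{lemma}\label{lem:graph}\
\begin{enumerate}
\item[(a)] Every homomorphism $f\colon\m A\to\m B$ between finitely presented
algebras is presented by some pair $(\La,\Ga)$.
\item[(b)] If $(\La,\Ga)$ presents $f$, then $\Ga\mv\La$, and
$f^*[\Si]_{\m A}=[\Si]_{\m B}$ for all finite $\Si(\y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the finite sets $\La(\y)$ and $\Ga_0(\x)$ present $\m A$ on $\ta$ and
$\m B$ on $\tb$. Choose terms $\overline\alpha(\x)=(\alpha_y)_{y\in\y}$ with
$f(\ta)=\overline\alpha(\tb)$, and put
$\Ga:=\Ga_0\cup\{y\eq\alpha_y : y\in\y\}$. For any equation $\ep(\x,\y)$,
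\[
\m B\models\ep(\tb,f(\ta))\iff\Ga_0\mv\ep(\x,\overline\alpha)\iff\Ga\mv\ep .
\]

(b) The tuple $f(\ta)$ satisfies $\La$, so $\Ga\mv\La$. The congruence
$f^*[\Si]_{\m A}$ contains the generators of $[\Si]_{\m B}$. Conversely, the
preimage of $[\Si]_{\m B}$ under $f$ is a congruence containing the generators
of $[\Si]_{\m A}$.
\end{proof}


\section{Right uniform interpolation}\label{sec:right}

This section proves the first of the three theorems, \cite[Thm.~3.2]{vGMT17}.

\begin{definition}
$\V$ admits \emph{right uniform deductive interpolation} if each finite
$\Ga(\x,\y)$ has a finite set of consequences $\Pi(\y)$ that entails every
consequence $\ep(\y,\z)$ of $\Ga$, for every $\z$.
\end{definition}

\begin{theorem}\label{thm:right}
The following are equivalent:
\begin{enumerate}
\item $\V$ admits right uniform deductive interpolation.
\item $\V$ admits deductive interpolation, and $f^*$ has a right adjoint for
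every homomorphism $f$ between finitely presented algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the condition
\begin{enumerate}
\item[(R)] for each finite $\Ga(\x,\y)$ there is a finite $\Pi(\y)$ such that,
for all finite $\Si(\y)$, we have $\Ga\mv\Si\iff\Pi\mv\Si$.
\end{enumerate}
Clearly (i) implies both (R) and deductive interpolation. Conversely, assume
these two properties and choose $\Pi$ for $\Ga$ by (R). Then $\Ga\mv\Pi$. If
$\Ga\mv\ep(\y,\z)$, then an interpolant $\Si(\y)$ satisfies $\Pi\mv\Si$ and
$\Si\mv\ep$. So (i) holds, and it remains to show that (R) is equivalent to the
existence of the right adjoints.

Assume (R). Let $(\La,\Ga)$ present $f\colon\m A\to\m B$, let $\De(\x,\y)$ be
finite, and choose $\Pi$ for $\Ga\cup\De$. Since $\Ga\mv\La$, also $\Pi\mv\La$.
By Lemmas~\ref{lem:cons} and~\ref{lem:graph}, for all finite $\Si(\y)$,
\[
f^*[\Si]_{\m A}\subseteq[\De]_{\m B}
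\iff\Ga,\De\mv\Si
\iff\Pi\mv\Si
\iff[\Si]_{\m A}\subseteq[\Pi]_{\m A}.
\]
So $f^*$ has a right adjoint. For the converse, given a finite $\Ga(\x,\y)$, let
$f$ be presented by $(\emptyset,\Ga)$ and take $\De=\emptyset$. Choose a finite
$\Pi$ such that $[\Pi]_{\m A}$ is the value of the right adjoint at
$[\De]_{\m B}$. Then the two ends of the display are equivalent, and its first
and last equivalences hold by the same lemmas. The middle one follows, and this
is (R).
\end{proof}


\section{Left uniform interpolation}\label{sec:left}

We turn to \cite[Thm.~4.10]{vGMT17}. Here the role of (R) is played by a
condition that allows for extra premises.

\begin{definition}
$\V$ admits \emph{left uniform deductive interpolation} if for each finite
$\De(\x,\y)$ there is a finite $\Pi(\y)$, a \emph{left uniform interpolant} of
$\De$, such that $\Si\mv\De\iff\Si\mv\Pi$ for all $\z$ and all $\Si(\y,\z)$.
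\end{definition}

By finitarity, it makes no difference whether $\Si$ is required to be finite or
$\z$ is allowed to be infinite. The condition we need is
\begin{enumerate}
\item[(L)] for all finite $\Ga(\x,\y)$ and $\De(\x,\y)$ there is a finite
$\Pi(\y)$ such that, for all finite $\Si(\y)$,
\[
\Ga,\Si\mv\De\iff\Si\mv\Pi .
\]
\end{enumerate}
Again by finitarity, the equivalence then holds for infinite $\Si(\y)$ too.
Taking $\Si=\Pi$ shows that $\Ga,\Pi\mv\De$.

A join-semilattice is \emph{dually Brouwerian} if for all $a,b$ there is a least
$c$ with $a\le b\lor c$. By Lemma~\ref{lem:cons}, the semilattices $\KCon\F(\y)$
are all dually Brouwerian exactly when (L) holds for $\x=\emptyset$.

\begin{lemma}\label{lem:L}
If $\V$ admits left uniform deductive interpolation and $\KCon\F(\y)$ is dually
Brouwerian for every finite $\y$, then (L) holds.
\end{lemma}

\begin{proof}
Since $\KCon\F(\x,\y)$ is dually Brouwerian, there is a finite $\De'(\x,\y)$
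such that $\Ga,\Si\mv\De\iff\Si\mv\De'$ for all finite $\Si(\x,\y)$. Let
$\Pi(\y)$ be a left uniform interpolant of $\De'$.
\end{proof}

\begin{theorem}\label{thm:left}
The following are equivalent:
\begin{enumerate}
\item $\V$ admits left uniform deductive interpolation, and $\KCon\F(\y)$ is
dually Brouwerian for every finite $\y$.
\item $\V$ admits deductive interpolation, and $f^*$ has a left adjoint for
every homomorphism $f$ between finitely presented algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies (L) by Lemma~\ref{lem:L}, and it clearly implies deductive
interpolation. Conversely, assume these two properties. The case $\x=\emptyset$
of (L) is the second half of (i). For the first half, given a finite
$\De(\x,\y)$, choose $\Pi$ by (L) with $\Ga=\emptyset$, so that $\Pi\mv\De$. If
$\Si(\y,\z)$ is finite and $\Si\mv\De$, then an interpolant $\Si'(\y)$ satisfies
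$\Si\mv\Si'$ and $\Si'\mv\De$, whence $\Si'\mv\Pi$ and $\Si\mv\Pi$. So (i)
holds, and it remains to show that (L) is equivalent to the existence of the
left adjoints.

Assume (L). Let $(\La,\Ga)$ present $f\colon\m A\to\m B$, let $\De(\x,\y)$ be
finite, and choose $\Pi$ for $\Ga$ and $\De$. By Lemmas~\ref{lem:cons}
and~\ref{lem:graph}, and since $\Ga\mv\La$, for all finite $\Si(\y)$,
\[
[\De]_{\m B}\subseteq f^*[\Si]_{\m A}
\iff\Ga,\La,\Si\mv\De
\iff\La,\Si\mv\Pi
\iff[\Pi]_{\m A}\subseteq[\Si]_{\m A}.
\]
So $f^*$ has a left adjoint. For the converse, given finite $\Ga$ and $\De$, let
$f$ be presented by $(\emptyset,\Ga)$. Choose a finite $\Pi$ such that
$[\Pi]_{\m A}$ is the value of the left adjoint at $[\De]_{\m B}$. As before,
the middle equivalence of the display follows from the others, and this is (L).
\end{proof}


\section{Left interpolants and model completions}\label{sec:mc}

We now come to the main theorem. Recall that $\V$ has the \emph{amalgamation
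property} if any two embeddings $\m A_0\to\m A$ and $\m A_0\to\m B$ can be
completed to a commuting square of embeddings in $\V$. A \emph{model companion}
of a theory $T$ is a model complete theory $T^*$ with the same universal
consequences as $T$. It is a \emph{model completion} if, in addition, its union
with the diagram of any model of $T$ is complete.

A \emph{system} is a formula
\[
\varphi(\x,\y)\;=\;\bigwedge\Ga\land\lnot\delta_1\land\dots\land\lnot\delta_n
\qquad(n\ge0),
\]
where $\Ga(\x,\y)$ is a finite set of equations and each $\delta_k(\x,\y)$ is an
equation. For $\ta\in A^{\y}$, call $\varphi(\x,\ta)$ \emph{solvable over}
$\m A$ if it has a solution in some extension of $\m A$. The algebra $\m A$ is
\emph{existentially closed} if every system that is solvable over $\m A$ has a
solution in $\m A$. We use two textbook facts, valid for all universal theories.

\begin{proposition}\label{prop:facts}
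Let $T$ be the first-order theory of $\V$.
\begin{enumerate}
\item[(a)] If the models of a theory $T^*$ are exactly the existentially closed
members of $\V$, then $T^*$ is a model companion of $T$
(\cite{ES71}; \cite[Thm.~8.3.6]{Hod93}).
\item[(b)] If $\V$ has the amalgamation property, then a model companion of $T$
is a model completion of $T$ (\cite[Prop.~3.5.18]{CK90}).
\end{enumerate}
\end{proposition}

Part (a) just combines Robinson's test for model completeness with the fact that
every algebra has an existentially closed extension.

\begin{theorem}\label{thm:mc}
Let $\V$ have the amalgamation property and left uniform deductive
interpolation, and let $\KCon\F(\y)$ be dually Brouwerian for every finite $\y$.
Then the theory of $\V$ has a model completion.
\end{theorem}

Since $\F(\y)$ is finitely presented, this contains \cite[Thm.~5.2]{vGMT17},
which also assumes right uniform deductive interpolation.

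\begin{proof}
By Lemma~\ref{lem:L}, (L) holds. Let $\varphi(\x,\y)$ be a system as above and
let $u,v$ be new variables. By (L), there are finite sets
$\Pi_1(\y),\dots,\Pi_n(\y)$ and $\Pi_0(\y,u,v)$ such that
\begin{align}
\Ga,\Si\mv\delta_k&\iff\Si\mv\Pi_k
  &&\text{for all }\Si(\y)\text{ and }1\le k\le n,\label{eq:k}\\
\Ga,\Si\mv u\eq v&\iff\Si\mv\Pi_0
  &&\text{for all }\Si(\y,u,v).\label{eq:0}
\end{align}
Define
\[
\varphi^\circ(\y)\;:=\;
\forall u\,\forall v\,\Bigl(\bigwedge\Pi_0\to u\eq v\Bigr)
\land\lnot\bigwedge\Pi_1\land\dots\land\lnot\bigwedge\Pi_n .
\]

\medskip\noindent
\textbf{Claim.} For all $\m A\in\V$ and $\ta\in A^{\y}$, the system
$\varphi(\x,\ta)$ is solvable over $\m A$ if, and only if,
$\m A\models\varphi^\circ(\ta)$.

\medskip\noindent
\emph{Proof of Claim.} We have $\Ga,\Pi_k\mv\delta_k$ and $\Ga,\Pi_0\mv u\eq v$.
Hence $\varphi^\circ(\ta)$ holds in any extension of $\m A$ in which
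$\varphi(\x,\ta)$ has a solution. Being universal, it then holds in $\m A$.

Conversely, suppose that $\m A\models\varphi^\circ(\ta)$. Let $\La(\y)$ be the
set of all equations true of $\ta$, and let $\Ga\cup\La$ present $\m B$ on
$(\tb,\ta')$. For $1\le k\le n$, the tuple $\ta$ satisfies $\La$ but not
$\Pi_k$, so $\Ga,\La\not\mv\delta_k$ by~\eqref{eq:k}. Thus
$\m B\models\varphi(\tb,\ta')$.

The tuple $\ta'$ satisfies every equation true of $\ta$. It satisfies no others.
For if $\alpha(\ta')=\beta(\ta')$, then $\Ga,\La\mv\alpha\eq\beta$,
and~\eqref{eq:0} gives
\[
\La,\;u\eq\alpha,\;v\eq\beta\;\mv\;\Pi_0 .
\]
So $\m A\models\Pi_0(\ta,\alpha(\ta),\beta(\ta))$, and the first conjunct of
$\varphi^\circ$ yields $\alpha(\ta)=\beta(\ta)$.

Therefore $\ta\mapsto\ta'$ embeds the subalgebra of $\m A$ generated by $\ta$
into $\m B$. An amalgam of $\m A$ and $\m B$ over this subalgebra is an
extension of $\m A$ in which the image of $\tb$ solves $\varphi(\x,\ta)$. This
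proves the Claim.

\medskip
By the Claim, the existentially closed members of $\V$ are exactly those that
satisfy the sentence $\forall\y\,(\varphi^\circ\to\exists\x\,\varphi)$ for every
system $\varphi$. Now apply Proposition~\ref{prop:facts}.
\end{proof}

\begin{example}[Boolean algebras]
Let $\varphi$ be the equation $\gamma(x,\y)\eq1$, and put
$\eta:=\gamma(0,\y)\lor\gamma(1,\y)$. We may take $\Pi_0$ to consist of
$\eta\le(u\leftrightarrow v)$. Setting $u=\eta$ and $v=1$ shows that
$\varphi^\circ$ is equivalent to $\eta\eq1$, which is Boole's condition for
solvability.
\end{example}

The proofs of the three theorems are now complete. To compare
Theorem~\ref{thm:mc} with its predecessors, we finally recover the two
properties that its proof avoids. The \emph{congruence extension property} says
that each congruence of a subalgebra of any $\m A\in\V$ is the restriction of a
congruence of $\m A$. By~\cite[Thm.~20]{MMT14}, it holds if, and only if,
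whenever $\Ga(\x,\y)$ and $\Si(\y)$ are finite and $\Ga,\Si\mv\ep(\y)$, there is
a finite $\Pi(\y)$ with $\Ga\mv\Pi$ and $\Pi,\Si\mv\ep$.

\begin{proposition}\label{prop:cep}
Under the hypotheses of Theorem~\ref{thm:mc}, $\V$ admits right uniform
deductive interpolation and has the congruence extension property.
\end{proposition}

\begin{proof}
Let a finite set $\Ga(\x,\y)$ present $\m B$ on $(\tb,\tp)$, and let $\La(\y)$
be the set of all consequences of $\Ga$ in the variables $\y$. Put
$\varphi:=\bigwedge\Ga$ and define $\Pi_0$ and $\varphi^\circ$ as above. We show
that $\m A\models\La(\ta)$ implies $\m A\models\varphi^\circ(\ta)$.

Let $\overline q$ be the tuple in $\m B\times\m A$ with projections $\tp$ and
$\ta$. The equations true of $\tp$ are those in $\La$, so $\overline q$ and
$\tp$ satisfy the same equations. Amalgamating $\m B\times\m A$ with $\m B$
shows that $\varphi(\x,\overline q)$ is solvable over $\m B\times\m A$. By the
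Claim, $\m B\times\m A\models\varphi^\circ(\overline q)$. Now suppose that
$\m A\models\Pi_0(\ta,c,d)$, and pick any $e\in B$. By~\eqref{eq:0}, we have
$\{u\eq v\}\mv\Pi_0$, so $\m B\models\Pi_0(\tp,e,e)$. Hence
$\Pi_0(\overline q,(e,c),(e,d))$ holds in the product, and $c=d$ as required.

By compactness, some finite $\Pi\subseteq\La$ already implies $\varphi^\circ$ in
$\V$. By the Claim, $\varphi(\x,\ta)$ is solvable over $\m A$ whenever
$\m A\models\Pi(\ta)$. It follows that $\Ga,\Si\mv\ep$ implies $\Pi,\Si\mv\ep$
for all $\Si(\y,\z)$ and $\ep(\y,\z)$. Since $\Ga\mv\Pi$, both properties
follow.
\end{proof}

The first conclusion could also be deduced from Theorem~\ref{thm:mc} together
with the results of~\cite{Whe76} and~\cite{KM19} on coherence. The second is in
the spirit of Kearnes's theorem~\cite{Kea89} that amalgamation implies
congruence extension in residually small congruence distributive varieties.

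\begin{remark}\label{rem:gap}
The co-theory part of the proof of \cite[Thm.~5.2]{vGMT17} considers an
inclusion $i$ of free algebras and congruences $\theta$ and $\kappa$ with
$i^{-1}(\theta)\subseteq\kappa$, and infers that
$i^{-1}(\theta\lor i^*\kappa)=\kappa$. This is an instance of the congruence
extension property, which is neither assumed nor derived there.
Proposition~\ref{prop:cep} shows that the inference is nevertheless valid. It
also shows that the theorem applies to no variety lacking the congruence
extension property, a possibility raised in \cite[Rem.~5.8]{vGMT17}.
\end{remark}


\end{document}
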